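\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\polylog}{\operatorname{polylog}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\tl}{{\triangleleft}}
\newcommand{\tg}{{\triangleright}}
\newcommand{\pb}{{\bullet}}

\title{Ground state entanglement of spin chains\\ is hard to learn for quantum computers}
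\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How much entanglement a ground state carries is one of the first things one asks about a local Hamiltonian. We show that a quantum computer cannot answer this question efficiently, even in 1D. Under subexponential LWE, it is hard to tell whether the unique ground state of a polynomially gapped chain of $n$ qudits ($d=O(1)$) has entropy $\polylog n$ across \emph{every} bipartition or obeys a strict volume law across \emph{every} bipartition. The ground state is efficiently preparable, and the chain is translation invariant except for fields on $\polylog n$ boundary sites. Bouland, Zhang and Zhou (arXiv:2411.04353) had shown classical hardness in 1D, for near-area law vs.\ near-volume law, and asked about post-quantum and translation-invariant versions. For fully translation-invariant chains we also show that strict area law vs.\ strict volume law is $\mathsf{NEXP}$-hard. The proofs combine public-key pseudoentangled states that have polylogarithmic keys with a circuit-to-Hamiltonian construction whose clock need not be reversible.
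\end{abstract}

\section{Introduction}

The entanglement of a ground state largely determines how we can describe it. A constant spectral gap in 1D forces an area law~\cite{Has07}, whereas an inverse polynomial gap allows a volume law even in a translation-invariant chain~\cite{Ira10}. The problem of deciding from the Hamiltonian which behavior occurs is called Learning Ground State Entanglement Structure (LGSES)~\cite{BFG24}.

Cryptographic hardness results for LGSES come from public-key pseudoentanglement~\cite{GH20,BFG24}, that is, from states whose entanglement is hidden even from someone who holds the circuit preparing them. Such results show that the difficulty lies in the entanglement itself, since the ground state is easy to prepare. For geometrically local Hamiltonians, the largest entanglement gaps known are due to Bouland, Zhang and Zhou~\cite{BZZ24}. They proved that near-area law vs.\ near-volume law is hard for quantum computers in 2D, under subexponential Learning with Errors (LWE). In 1D they proved hardness for classical computers, under an assumption that Shor's algorithm breaks. They asked whether the 1D problem is hard under a post-quantum assumption, and whether LGSES is hard for translation-invariant systems.

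Gheorghiu~\cite{Ghe26} has since obtained post-quantum hardness from Dense-Sparse LPN, in 1D and (with constant spectral gap) in 2D. His results hide a small additive entropy difference across one fixed cut, and do not separate area law from volume law. Gharibian and Hecht~\cite{GH24} and Gharibian and Kamminga~\cite{GK25} proved worst-case hardness of related problems, in which the entanglement across a given cut is optimized over a low-energy space.

\medskip
\textbf{Our results:} We answer both questions of~\cite{BZZ24}. For a set $A$ of sites, let $S_A$ be its entanglement entropy and let $\vol(A)=\min(|A|,n-|A|)$.

\begin{theorem}[Informal; see Theorem~\ref{thm:main}]\label{thm:inf1}
Assume subexponential hardness of LWE. Given a 1D nearest-neighbor Hamiltonian on qudits with a unique, efficiently preparable ground state, a quantum computer cannot efficiently tell whether $S_A\le\polylog n$ for all $A$ or $S_A\ge\vol(A)/6$ for all $A$. This holds even if the Hamiltonian is translation invariant apart from one-site fields on $\polylog n$ boundary sites.
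\end{theorem}

\begin{theorem}[Informal; see Theorem~\ref{thm:ti}]\label{thm:inf2}
There is a fixed translation-invariant nearest-neighbor interaction for which it is $\mathsf{NEXP}$-hard, given the chain length in binary, to tell whether the ground states obey a strict area law or a strict volume law. Every language in $\mathsf{UEXP}$ (unambiguous $\mathsf{NEXP}$) has such a reduction with unique ground states.
\end{theorem}

In both theorems the local dimension is constant and the spectral gap is inverse polynomial. Under polynomial hardness of LWE, Theorem~\ref{thm:inf1} holds with $n^\delta$ in place of $\polylog n$, for any $\delta>0$. Because it covers all sets $A$, it carries over to grids of every dimension, and so it strengthens the 2D theorem of~\cite{BZZ24} as well. In the following comparison, $|\partial A|$ is the size of the boundary of $A$.

\begin{center}
\small
\begin{tabular}{lllll}
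\hline
 & Hardness & Low case & High case & Cuts\\
\hline
\cite{BZZ24}, 1D & classical & $\polylog n$ & $\vol(A)/\polylog n$ & contiguous\\
\cite{BZZ24}, 2D & quantum & $|\partial A|\polylog n$ & $\vol(A)/\polylog n$ & all\\
\cite{Ghe26}, 1D & quantum & $S$ & $\ge S+1/2$ & one\\
Theorem~\ref{thm:inf1}, any dimension & quantum & $\polylog n$ & $\Omega(\vol(A))$ & all\\
Theorem~\ref{thm:inf2}, 1D & $\mathsf{NEXP}$ & $O(|\partial A|)$ & $\Omega(\vol(A))$ & all\\
\hline
\end{tabular}
\end{center}

\subsection{Proof sketch}

The obstacle identified in~\cite{BZZ24} is space. The public key has to fit on the chain, and the usual LWE-based lossy function on $n$ bits has an $n\times n$ matrix as its key. We never store this matrix. Using the recursion behind the succinct oblivious tensor evaluation of Abram, Malavolta and Roy~\cite{AMR25}, we describe by $\polylog n$ bits a matrix
\[
M=b\cdot\tfrac q2 I+(\text{low rank})+(\text{small noise})\pmod q,
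\]
in a way that hides the bit $b$. Any entry of $M$ can be recomputed from this description in $\polylog n$ time.

Next we replace the sweeps and trees of lossy functions in~\cite{BFG24,BZZ24} by a single use of $M$. Let $Q$ be the quadratic form whose phase state puts a Bell pair on each edge of an expander. We use the phase $Q(\mathrm{round}(Mx))$. Up to a small error, the resulting state is a diagonal unitary applied to a product state if $b=0$, and to the Bell pairs if $b=1$. This unitary is controlled by a short \emph{linear} function of $x$. Linearity lets us split that function across any bipartition, so the unitary changes each entanglement entropy by only $\polylog n$. The circuit needs just $\polylog n$ work qubits, so the entanglement is not diluted and the volume law is strict.

Finally we encode the circuit in a chain. Its gates can be listed in logarithmic space, hence by a finite automaton that moves a constant number of pebbles along the chain. We use the configurations of this automaton as the clock. We ask only that the automaton halt from every configuration. The clock graph then consists of trees attached to the halted configurations, and it has polynomial size, which gives the spectral gap. A few spare pebbles are released at halting, which puts almost all the weight of the history state on the circuit's output.

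For Theorem~\ref{thm:inf2} we let two sectors of the Hilbert space compete, as in~\cite{CPW15}. One is volume-law entangled, and has zero energy exactly when a witness exists. The other obeys an area law and has a very small positive energy.

\subsection{Discussion and open problems}

Theorem~\ref{thm:inf1} leaves little room in three directions. The gap cannot be constant, by~\cite{Has07}. Entropy $O(\log n)$ would be detectable in an efficiently preparable state, as observed in~\cite{BFG24}. And the boundary fields cannot be dropped if hardness is to hold against circuits: for translation-invariant chains with constant local dimension and inverse polynomial gap, circuits of size $\poly(n)$ can estimate the half-chain entropy (Proposition~\ref{prop:barrier}). The fields can, however, be traded for local dimension $\polylog n$ (Corollary~\ref{cor:variants}).

This is why Theorem~\ref{thm:inf2} takes a different form. It is a worst-case statement in the input model of Gottesman and Irani~\cite{GI09}, and its volume-law ground states contain a witness, so we do not claim that they are efficiently preparable. It rules out $\poly(n)$-time quantum algorithms unless $\mathsf{NEXP}\subseteq\mathsf{BQEXP}$, or, for unique ground states, unless $\mathsf{UEXP}\subseteq\mathsf{BQEXP}$.

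We do not resolve the remaining question of~\cite{BZZ24}, on small local dimension. Our $d$ is a large constant, and we reach qubits only by allowing a larger constant interaction range. It is also open whether unique ground states suffice for $\mathsf{NEXP}$-hardness.

\subsection{Outline of the paper}

Section~\ref{sec:prelim} collects standard tools. Section~\ref{sec:lossy} builds the matrix $M$, Section~\ref{sec:states} the pseudoentangled states, and Section~\ref{sec:circuits} their circuits. Section~\ref{sec:ham} turns circuits into spin chains, and Section~\ref{sec:together} derives the hardness theorems.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

Logarithms are base 2, $[n]=\{1,\dots,n\}$, and $n$ is always sufficiently large. For a pure state $\psi$ on $n$ sites and $A\subseteq[n]$, $S_A(\psi)$ is the von Neumann entropy of the reduced state on $A$. We write $\bar A=[n]\setminus A$, and $\partial A$ for the set of pairs $\{i,i+1\}\subseteq[n]$ with exactly one element in $A$. Two distributions are \emph{indistinguishable} if every $\poly(n)$-time quantum algorithm has advantage $n^{-\omega(1)}$ between them.

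\subsection{Hash functions, expanders and reversible circuits}

\begin{lemma}[{\cite[Corollary 3.34]{Vad12}}]\label{lem:hash}
For $L\le n$ there are functions $f_z:[n]\to\{0,1\}$, indexed by $z\in\{0,1\}^{L\lceil\log n\rceil}$ and computable in time $\poly(L,\log n)$, whose values at any $L$ distinct points are uniform and independent when $z$ is uniform.
\end{lemma}

\begin{lemma}\label{lem:expander}
There is a multigraph $G_n$ on $[n]$ of degree at most $16$, whose edges can be listed in space $O(\log n)$, such that for every $A$ the number $e(A)$ of edges between $A$ and $\bar A$ is at least $0.4\vol(A)$.
\end{lemma}
\begin{proof}
Let $m=\lceil\sqrt n\rceil$. The Margulis graph on $\Z_m^2$ is defined by explicit affine maps, is $8$-regular, and has second eigenvalue at most $5\sqrt2$~\cite[Theorem 8.2]{HLW06}. Its edge expansion is thus at least $(8-5\sqrt2)/2>0.4$. Number its vertices, merge those that are congruent modulo $n$, and delete loops. Since $n\le m^2\le2n$, every new vertex comes from one or two old ones, and both bounds follow.
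\end{proof}

\begin{fact}[Tableau simulation and uncomputation~\cite{Ben73}]\label{fact:rev}
If a fixed Turing machine computes $F$ in time $T$, then $\ket{x,y}\mapsto\ket{x,y\oplus F(x)}$ has a circuit of NOT, CNOT and Toffoli gates that can be listed in space $O(\log T)$. It uses $\poly(T)$ ancillas and returns them to $\ket0$.
\end{fact}

\subsection{Entanglement measures and properties}

The trace distance between pure states is $\sqrt{1-|\langle\psi|\phi\rangle|^2}$. We use the following consequence of the Fannes--Audenaert inequality~\cite{Aud07}, in which $H_2$ is the binary entropy.

\begin{lemma}[Continuity]\label{lem:cont}
If $\psi,\phi$ are states of $n$ qudits at trace distance $\epsilon\le1/2$, then $|S_A(\psi)-S_A(\phi)|\le\epsilon n\log d+H_2(\epsilon)$ for all $A$. For $d=O(1)$ and $\epsilon=o(1/n)$ this is $o(1)$.
\end{lemma}

\begin{lemma}\label{lem:rank}
Suppose that $\phi$ has $2^\nu$ nonzero Schmidt coefficients across $(A,\bar A)$, all equal. Let $\Lambda=\sum_{j=1}^JX_j\otimes X'_j$ be unitary, where $X_j$ and $X'_j$ act on $A$ and $\bar A$ and have norm at most $1$. Then
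\[
\nu-2\log J\le S_A(\Lambda\phi)\le\nu+\log J.
\]
\end{lemma}
\begin{proof}
The Schmidt rank of $\Lambda\phi$ is at most $J2^\nu$, which gives the upper bound. For unit vectors $v,v'$,
\[
|\langle v\otimes v'|\Lambda\phi\rangle|\le\sum_j|\langle X_j^\dagger v\otimes X_j'^\dagger v'|\phi\rangle|\le J2^{-\nu/2}.
\]
Hence all eigenvalues of the reduced state are at most $J^22^{-\nu}$, which gives the lower bound.
\end{proof}

\subsection{Local Hamiltonians}

For an operator $h$ on $\C^d\otimes\C^d$, we write $h_{i,i+1}$ for its copy on sites $i,i+1$. A chain is \emph{translation invariant} if its Hamiltonian is $\sum_{i=1}^{n-1}h_{i,i+1}$, with no further terms. The \emph{gap} is the difference between the two lowest distinct eigenvalues. Our gap bounds all come from one standard estimate.

\begin{lemma}\label{lem:graph}
Let $\Delta$ be the Laplacian of a connected graph on $K$ vertices. Its kernel is spanned by the uniform vector, and its other eigenvalues are at least $K^{-2}$. If $V\neq0$ is diagonal with nonnegative integer entries, then $\Delta+V\ge K^{-2}$.
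\end{lemma}
\begin{proof}
We have $\langle f,\Delta f\rangle=\sum_{\{u,u'\}}(f(u)-f(u'))^2$, summed over edges. Let $f$ be a real unit vector and pick $u$ with $f(u)^2\ge1/K$. If $f$ is orthogonal to the uniform vector, some $u'$ has $f(u)f(u')\le0$. Cauchy--Schwarz along a path from $u$ to $u'$ then gives $1/K\le K\langle f,\Delta f\rangle$. For the last claim, pick $u'$ with $V(u')\ge1$. Write $f(u)$ as $f(u')$ plus at most $K-1$ differences along a path, and apply Cauchy--Schwarz again.
\end{proof}

\section{Construction of succinct lossy matrices}\label{sec:lossy}

In this section we build a lossy matrix in the style of~\cite{PW08} that has a very short description.

\subsection{The LWE assumption}

Call an integer function $\lambda=\lambda(n)$ \emph{admissible} if it is computable in space $O(\log n)$ and $\log^2n\le\lambda\le n^{1/c_0}$. Here $c_0\ge3$ is an absolute constant, fixed in Section~\ref{sec:circuits}. Put
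\[
t=11\lceil\log n\rceil,\qquad q=2^t,\qquad\ell=\lambda t,
\]
so that $\lambda\le\ell\le\lambda^2$. Let $\mathcal D$ be the discrete Gaussian on $\Z$ of width $2\sqrt\lambda$, conditioned on absolute value at most $2\lambda$. The conditioning removes probability $2^{-\Omega(\lambda)}$, which is negligible.

\begin{assumption}[$\mathrm{LWE}(\lambda)$~\cite{Reg09}]\label{ass:lwe}
Let $m=\poly(\lambda)$. For uniform $B\in\Z_q^{\lambda\times m}$, uniform $s\in\Z_q^\lambda$ and $\xi\leftarrow\mathcal D^m$, the pair $(B,s^\top B+\xi^\top)$ is indistinguishable from uniform.
\end{assumption}

Standard LWE with polynomial modulus implies this for $\lambda=\Theta(n^\delta)$, for any small $\delta>0$. Subexponential LWE asserts that, for some $\epsilon>0$ and moduli $q\le2^{\lambda^\epsilon}$, quantum algorithms running in time $2^{\lambda^\epsilon}$ have advantage at most $2^{-\lambda^\epsilon}$. It implies the assumption for $\lambda=\lceil\log n\rceil^c$ with $c$ large enough. The 2D construction of~\cite{BZZ24} likewise uses dimension $\polylog n$, width $2\sqrt\lambda$ and modulus $\poly(n)$, though with a prime modulus of size roughly $n^2$.

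\begin{lemma}[LWE with a binary matrix~\cite{BLMR13}]\label{lem:binary}
Assume $\mathrm{LWE}(\lambda)$ and let $m,m'=\poly(\lambda)$. For uniform $R\in\{0,1\}^{\ell\times m}$, uniform $T\in\Z_q^{m'\times\ell}$ and $E\leftarrow\mathcal D^{m'\times m}$, the pair $(R,TR+E)$ is indistinguishable from $R$ together with an independent uniform matrix.
\end{lemma}
\begin{proof}
By a hybrid argument over rows we may take $m'=1$. Given a challenge $(B,y)$, expand each entry of $B$ into a column of $t$ bits. This gives a uniform binary matrix $R$ with $B=\mathsf GR$ for a fixed matrix $\mathsf G$. Output $(R,y+\rho^\top R)$ for uniform $\rho\in\Z_q^\ell$. If $y$ is uniform, so is the second component. If $y=s^\top B+\xi^\top$, the second component is $(\mathsf G^\top s+\rho)^\top R+\xi^\top$, and $\mathsf G^\top s+\rho$ is uniform and independent of $(R,\xi)$.
\end{proof}

\subsection{LWE based lossy matrices with short keys}

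The recursion below is a matrix form of the bootstrapping in~\cite{AMR25}, specialized to a one-bit secret. We prove everything we need about it, including that single entries are cheap to compute.

\begin{definition}\label{def:key}
Let $b\in\{0,1\}$ and $n\le N\le16n$. Let $D$ be the least integer with $\lambda^D\ell\ge N$. Sample uniform matrices $P\in\{0,1\}^{\lambda\ell\times\ell}$, $R\in\{0,1\}^{\ell\times\lambda\ell}$ and $T_0,\dots,T_{D-1}\in\Z_q^{\ell\times\ell}$, and set $T_D=b\frac q2I_\ell$. For $j\in[D]$ let
\[
Y_j=I_\lambda\otimes T_j+(PT_{j-1}+E_j)R+E_j'\pmod q,
\]
where the entries of $E_j$ and $E'_j$ are drawn independently from $\mathcal D$. The \emph{key} is $k=(P,R,Y_1,\dots,Y_D)$, and $\mathcal K^b$ denotes its distribution. The key defines square matrices $M_j$ of size $\lambda^j\ell$ by $M_0=0$ and
\begin{equation}\label{eq:rec}
M_j=I\otimes Y_j-(I\otimes P)\,M_{j-1}\,(I\otimes R)\pmod q,
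\end{equation}
where $I$ has size $\lambda^{j-1}$. Let $M$ be the top left $N\times N$ corner of $M_D$.
\end{definition}

Since $\lambda^{D-1}\ell<N$ and $\ell\ge\lambda$, we have $\lambda^D<N$. The key has
\[
\kappa=2\lambda\ell^2+D(\lambda\ell)^2t=O(\lambda^4\log^4n)
\]
bits.

\begin{theorem}\label{thm:matrix}
\begin{enumerate}
\item For every key in the support of $\mathcal K^b$ we have $M=b\frac q2I+UW+F\pmod q$, where $U\in\Z_q^{N\times\ell}$, $W\in\Z_q^{\ell\times N}$, and $F$ is an integer matrix with entries of absolute value at most $2\lambda N^4$.
\item Any given entry of $M$ can be computed from $k$ in time $\poly(\lambda)$.
\item Under $\mathrm{LWE}(\lambda)$, the distributions $\mathcal K^0$ and $\mathcal K^1$ are indistinguishable.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) We show by induction that $M_j=I_{\lambda^j}\otimes T_j+U_jW_j+F_j$, where $U_j$ has $\ell$ columns. For $j=0$ take $U_0=-T_0$, $W_0=I_\ell$ and $F_0=0$. When the claim for $j-1$ is substituted in~\eqref{eq:rec}, the two copies of $I\otimes PT_{j-1}R$ cancel. What remains is the claim for $j$, with
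\begin{gather*}
U_j=-(I\otimes P)U_{j-1},\qquad W_j=W_{j-1}(I\otimes R),\\
F_j=I\otimes(E_jR+E_j')-(I\otimes P)F_{j-1}(I\otimes R).
\end{gather*}
Each row of $I\otimes P$ and each column of $I\otimes R$ contains at most $\ell$ ones. So the largest absolute entry $\beta_j$ of $F_j$ satisfies $\beta_j\le2\lambda(\ell+1)+\ell^2\beta_{j-1}$, and
\[
\beta_D\le2\lambda(\ell+1)\frac{\ell^{2D}-1}{\ell^2-1}\le2\lambda\,\ell^{2D}\le2\lambda\,\lambda^{4D}\le2\lambda N^4.
\]
Now restrict to the top left corner.

(2) Index the $\ell\times\ell$ blocks of $M_j$ by pairs of strings in $[\lambda]^j$. For $\alpha,\alpha'\in[\lambda]^{j-1}$ and $a,a'\in[\lambda]$, equation~\eqref{eq:rec} reads
\[
M_j[\alpha a,\alpha'a']=\delta_{\alpha,\alpha'}\,Y_j[a,a']-P[a]\,M_{j-1}[\alpha,\alpha']\,R[a'].
\]
A block of $M_j$ thus needs only one block of $M_{j-1}$. Hence a block of $M_D$ costs $O(D)$ products of $\ell\times\ell$ matrices.

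(3) In hybrid $j$, replace $Y_1,\dots,Y_j$ by independent uniform matrices. In hybrid $j-1$, the uniform matrix $T_{j-1}$ occurs only in the expression $PT_{j-1}+E_j$ inside $Y_j$. By the transpose of Lemma~\ref{lem:binary}, this expression can be replaced by a uniform matrix $Z$. By Lemma~\ref{lem:binary} again, $ZR+E'_j$ can be replaced by a uniform matrix, which gives hybrid $j$. In each step the reduction receives $P$ or $R$ with its challenge and samples everything else itself. Hybrid $0$ is $\mathcal K^b$, and hybrid $D$ does not depend on $b$.
\end{proof}

\section{Public-key pseudoentangled states}\label{sec:states}

We now turn the keys into states. The main state controls every cut up to an additive error, and a second, key-independent state supplies the volume law for small sets.

\subsection{Hiding an expander}

For each edge of $G_n$, place one qubit at each of its two endpoints. This gives $N$ qubits, with $n\le N\le16n$. Number them so that qubits $2i-1$ and $2i$ belong to the $i$-th edge, and let
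\[
Q(y)=\sum_{i=1}^{N/2}y_{2i-1}y_{2i}\bmod2.
\]
Place $t$ more qubits, holding an element $r\in\Z_q$, on sites $1,\dots,t$. For $v\in\Z_q^N$, let $\lfloor v\rfloor_r\in\{0,1\}^N$ consist of the most significant bits of the $t$-bit numbers $(v_i+r)\bmod q$. Define
\[
\ket{\psi_k}=\frac1{\sqrt{2^Nq}}\sum_{x\in\{0,1\}^N}\sum_{r\in\Z_q}(-1)^{Q(\lfloor Mx\rfloor_r)}\ket{x,r}.
\]
Let $J=q^{2\ell+1}$, so that $\log J=O(\lambda\log^2n)$.

\begin{lemma}\label{lem:psi}
For every key $k$ in the support of $\mathcal K^b$ and every $A\subseteq[n]$,
\[
|S_A(\psi_k)-b\cdot e(A)|\le2\log J+o(1).
\]
\end{lemma}
\begin{proof}
Write $M=b\frac q2I+UW+F$ as in Theorem~\ref{thm:matrix}, and let $\psi^*$ be the state defined with $M-F$ in place of $M$.

We first show that $\psi_k$ is close to $\psi^*$. Adding an integer of absolute value at most $\beta$ to a uniform element of $\Z_q$ changes its top bit with probability at most $2\beta/q$. The entries of $Fx$ have absolute value at most $2\lambda N^5$. So for each $x$, by a union bound over coordinates, the two phases differ for at most a fraction $\eta=4\lambda N^6/q=O(n^{-4})$ of the shifts $r$. Hence $\langle\psi_k|\psi^*\rangle\ge1-2\eta$, and the trace distance is $O(n^{-2})$. By Lemma~\ref{lem:cont} it suffices to treat $\psi^*$.

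Put $g=\lfloor UWx\rfloor_r$. Adding $q/2$ flips the top bit, so $\lfloor(M-F)x\rfloor_r=bx\oplus g$. Expanding $Q$ gives
\[
Q(bx\oplus g)=b\,Q(x)+b\,\langle x,\hat g\rangle+Q(g)\pmod2,
\]
where $\hat g$ is $g$ with the two coordinates of each edge exchanged. Thus $\psi^*=\Lambda\phi_b$, where
\[
\ket{\phi_b}=\frac1{\sqrt{2^Nq}}\sum_{x,r}(-1)^{bQ(x)}\ket{x,r},\qquad\Lambda\ket{x,r}=(-1)^{b\langle x,\hat g\rangle+Q(g)}\ket{x,r}.
\]
The state $\phi_0$ is a product state, and $\phi_1$ has one maximally entangled pair on each edge. So $\phi_b$ has $2^{b\,e(A)}$ equal nonzero Schmidt coefficients.

Split $x=x_A+x_{\bar A}$ according to where the qubits are located. For $(w,w',\rho)\in\Z_q^\ell\times\Z_q^\ell\times\Z_q$, consider the projector onto the basis states with
\[
Wx_A=w,\qquad Wx_{\bar A}=w',\qquad r=\rho.
\]
It is a tensor product across $(A,\bar A)$, since each side can check its own bits of $r$. On its range $g=\lfloor U(w+w')\rfloor_\rho$ is constant, so there $\Lambda$ acts as a sign times a product of Pauli $Z$ operators. These $J$ projectors sum to the identity. Therefore $\Lambda$ is a sum of $J$ tensor products of operators of norm at most $1$, and Lemma~\ref{lem:rank} applies.
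\end{proof}

\subsection{Small regions}

Let $L=10\log J$. Take $f_z$ from Lemma~\ref{lem:hash}, with seed length $a=L\lceil\log n\rceil=O(\lambda\log^3n)$, and define
\[
\ket\chi=2^{-a/2}\sum_{z\in\{0,1\}^a}\ket z^{\otimes(L+1)}\ket{f_z(1),\dots,f_z(n)}.
\]
The bit $f_z(i)$ is placed on site $i$. The $(L+1)a$ seed qubits are placed on distinct sites, which is possible if $c_0$ is large enough.

\begin{lemma}\label{lem:chi}
We have $S_A(\chi)\le a$ for every $A$, and $S_A(\chi)\ge\vol(A)$ if $\vol(A)\le L$.
\end{lemma}
\begin{proof}
The Schmidt rank is at most $2^a$. For the second claim we may assume $|A|\le L$. Then some copy of $z$ lies entirely in $\bar A$, so the reduced state on $A$ is diagonal. Its entropy is at least the Shannon entropy of $(f_z(i))_{i\in A}$, which is $|A|$.
\end{proof}

\begin{proposition}\label{prop:states}
Let $\Phi_k=\psi_k\otimes\chi$. For every $A\subseteq[n]$:
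\begin{itemize}
\item $S_A(\Phi_k)=O(\lambda\log^3n)$ for all $k$ in the support of $\mathcal K^0$;
\item $S_A(\Phi_k)\ge\vol(A)/5-o(1)$ for all $k$ in the support of $\mathcal K^1$.
\end{itemize}
\end{proposition}
\begin{proof}
Entropy is additive over tensor products, so the first bound follows from Lemmas~\ref{lem:psi} and~\ref{lem:chi}. The second follows from Lemma~\ref{lem:chi} if $\vol(A)\le L$. Otherwise Lemmas~\ref{lem:psi} and~\ref{lem:expander} give $S_A(\psi_k)\ge0.4\vol(A)-0.2L-o(1)\ge0.2\vol(A)-o(1)$.
\end{proof}

\section{Circuits for public-key pseudoentangled states}\label{sec:circuits}

A \emph{marked word} is a word $\sigma\in\Sigma^n$ over a finite alphabet in which the first and last letters, and no others, carry the marks ``first'' and ``last''.

\begin{definition}
A \emph{generator} is a deterministic logspace machine that, given a marked word $\sigma$ of length $n$, lists a circuit $C_\sigma$ of Hadamard, NOT, CNOT and Toffoli gates. The circuit acts on $n$ sites of $s$ qubits each, for a constant $s\ge2$.
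\end{definition}

\begin{lemma}\label{lem:circuit}
For every admissible $\lambda$ there is a generator with $s=20$ such that, if $\sigma$ is the key $k$ padded with zeros, then $C_\sigma\ket{0\cdots0}=\ket{\Phi_k}\ket{0\cdots0}$.
\end{lemma}
\begin{proof}
Each site has $16$ qubits for $x$, one for $r$, two for $\chi$, and one work qubit. The circuit does the following.
\begin{enumerate}
\item Write $k$ on work qubits. Apply Hadamard gates to $x$ and $r$.
\item For each edge $i$, compute $(Mx)_{2i-1}+r$ and $(Mx)_{2i}+r$ in two $t$-bit accumulators, apply a controlled-$Z$ to their top bits, and undo the computation. To accumulate $(Mx)_u$, loop over $j\in[N]$: write $(u,j)$ on work qubits, compute $M_{uj}$, add it to the accumulator controlled on $x_j$, and erase $M_{uj}$ and $(u,j)$.
\item Erase $k$.
\item Apply Hadamard gates to one copy of $z$ and copy it with CNOT gates. For each $i\in[n]$, compute $f_z(i)$ onto site $i$.
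\end{enumerate}
By Theorem~\ref{thm:matrix}(2), Lemma~\ref{lem:hash} and Fact~\ref{fact:rev}, the subroutines use $\poly(\lambda)$ work qubits, and these are reused. Fix $c_0$ so that this number, $\kappa+2$ and $(L+1)a$ are all at most $\lambda^{c_0}$. Then everything fits on $n$ sites. To list the gates, the generator reads $k$ from its input and stores only a constant number of $O(\log n)$-bit counters besides the space used in Lemma~\ref{lem:expander} and Fact~\ref{fact:rev}.
\end{proof}

\section{From circuits to local Hamiltonians}\label{sec:ham}

In this section we encode any generator in a fixed nearest-neighbor interaction. We use Kitaev's history states~\cite{KSV02} on a general clock graph, as in the unitary labelled graphs of~\cite{BCO17}. We concentrate the weight on the output by idling, as in~\cite{CLN18,NVY18,BZZ24}. Unlike the constructions of~\cite{GI09,BZZ24}, ours needs no reversible or quantum Turing machine.

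To handle witnesses as well, we allow input and output checks. Fix a generator and two diagonal projectors $\Pi^{\rm in},\Pi^{\rm out}$ on $s$ qubits. Assume that $C_\sigma^\dagger\Pi_i^{\rm out}C_\sigma$ is diagonal for all $\sigma$ and all sites $i$. Call $z\in\{0,1\}^{sn}$ \emph{accepted} if $\Pi^{\rm in}_i\ket z=0$ and $\Pi_i^{\rm out}C_\sigma\ket z=0$ for all $i$. Each site of the chain will consist of a letter register, a clock register and $s$ data qubits.

\begin{theorem}\label{thm:compile}
There are constants $d,c$ and an operator $h\ge0$ on $\C^d\otimes\C^d$ such that, for every marked word $\sigma$ of length $n$, the Hamiltonian
\begin{equation}\label{eq:H}
H_\sigma=\sum_{i=1}^{n-1}h_{i,i+1}+\sum_{i=1}^n\big(I-\ket{\sigma_i}\bra{\sigma_i}\big)_i
\end{equation}
has the following properties.
\begin{enumerate}
\item Its kernel has an orthonormal basis $\{\Omega_z\}$ indexed by the accepted strings. Its nonzero eigenvalues are at least $n^{-c}$.
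\item There is a state $\tau$ of the letter and clock registers, with $S_A(\tau)=O(\log(1+|\partial A|))$ for all $A$, such that every unit vector $\sum_z\alpha_z\ket{\Omega_z}$ is within trace distance $O(n^{-2})$ of $\ket\tau\otimes C_\sigma\sum_z\alpha_z\ket z$.
\item Given $\sigma$ and $z$, the state $\Omega_z$ can be prepared in quantum polynomial time with negligible error.
\end{enumerate}
\end{theorem}

\subsection{The clock automaton}

A \emph{pebble automaton} has a finite state set $\mathcal Q$, a head, and $m$ pebbles. A configuration consists of a state and the positions in $[n]$ of the head and the pebbles. The automaton sees its state and the letter under its head. For each pebble, it also sees whether the pebble is to the left of the head, at the head, or to its right.

From this information it chooses a new state and moves the head to a neighboring site, taking along some of the pebbles at the head. In the same step it applies a gate from a fixed finite set, possibly the identity, to the data qubits of these two sites. It takes no step from the state $\mathsf{halt}$. Different configurations may have the same successor.

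\begin{lemma}\label{lem:automaton}
For every generator there is a pebble automaton, with a state $\mathsf{start}$, that has the following properties on every marked word $\sigma$.
\begin{enumerate}
\item It halts from every configuration.
\item Let $u_p$ be the configuration in state $\mathsf{start}$ with the head and all pebbles on site $p$. For every $p\in[n]$, the product of the gates applied in the run from $u_p$ is $C_\sigma$.
\end{enumerate}
\end{lemma}
\begin{proof}
By inserting swaps, we may assume that the generator lists gates from a finite set, each acting on two adjacent sites. Below, an instruction that is undefined or would leave the chain is replaced by a legal move into $\mathsf{halt}$.

A logspace machine can be simulated by a finite automaton with a constant number of two-way input heads, whose positions store the work tape~\cite{Har72}. Whenever the machine lists a gate on sites $i,i+1$, let this automaton move one further head to site $i$, by counting down, and apply the gate there. Let $m_0$ be the total number of heads. The intended run starts with all heads on site $1$. It halts, so it never repeats a configuration, and it takes $O(n^{m_0})$ steps.

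Add $m_0+1$ more heads, and read their positions as the digits of a base-$n$ counter. Increment the counter after each step, and halt if it overflows. The intended run is unaffected. An increment consists of a bounded number of walks to the left end followed by one move to the right, so it terminates even if it is entered in the middle. From then on the counter increases between any two simulated steps. So this multihead automaton halts from every configuration.

Now represent each of its heads by a pebble. A step is simulated in a bounded number of stages of the form ``walk to pebble $j$, then read the letter, move the pebble, or apply a gate''. An action that needs no movement is performed by moving to a neighbor and back. Each stage terminates from any configuration, because the direction of pebble $j$ is visible.

Finally add the state $\mathsf{start}$. In this state the automaton halts if some pebble is away from the head. Otherwise it carries all pebbles to site $1$, applying identity gates, and begins the intended run.
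\end{proof}

\subsection{Valid configurations and transition rules}

Add four \emph{spare} pebbles, which the head takes along in every step. Call a configuration \emph{valid} if its state is $\mathsf{halt}$ or all spare pebbles are at the head. The \emph{clock graph} has the valid configurations as vertices, and has two kinds of edges.
\begin{itemize}
\item Each configuration that has not halted is joined to its successor. The edge is labelled by the gate applied in that step.
\item Two halted configurations are joined if the second arises from the first by moving the head one site to the right, alone or with one pebble (spare or not) from its site. The edge is labelled by the identity.
\end{itemize}
The halted configurations are connected to each other, since the head can fetch any pebble and leave it anywhere. By Lemma~\ref{lem:automaton}(1), the whole graph is connected. There are $n^{m+5}$ halted configurations, and the total number $K$ of vertices satisfies
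\begin{equation}\label{eq:count}
n^{m+5}\le K\le n^{m+5}+|\mathcal Q|\,n^{m+1}.
\end{equation}
Let $\mathcal U_u$ be the product of the gates applied in the run from $u$, with $\mathcal U_u=I$ if $u$ has halted. Then
\begin{equation}\label{eq:hol}
\mathcal U_u=\mathcal U_{u'}\,g\ \text{ for every edge $u\to u'$ with label $g$},\qquad\mathcal U_{u_p}=C_\sigma\ \text{ for all }p.
\end{equation}

\subsection{Construction of the local Hamiltonian}

The clock register has one track for the head and one for each pebble. Position $p$ is written as $\tg^{p-1}\,\pb\,\tl^{n-p}$. On the head track, the symbol $\pb$ also carries the state. Everything the automaton sees is then stored on the site of the head. The interaction has three groups of terms.

\paragraph{Terms enforcing valid configurations.}
We give energy $1$ to each of the following: an adjacent pair on a track other than $\tg\tg$, $\tg\pb$, $\pb\tl$, $\tl\tl$; a $\tl$ on a site marked first; a $\tg$ on a site marked last; and a site that holds a head that has not halted but lacks a spare pebble. If the letters spell $\sigma$, the clock strings with no penalty are exactly the valid configurations.

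\paragraph{Terms enforcing transition rules.}
An edge changes only the two sites between which the head moves, and it is determined by their letters and clock symbols. So the edges come from a finite list of two-site rules $\alpha\to\beta$ with labels $g$, and the list does not depend on $n$ or $\sigma$. We list only rules in which $\alpha$ and $\beta$ incur none of the penalties above. For each rule we add the positive semidefinite term
\[
\big(\ket\alpha\bra\alpha+\ket\beta\bra\beta\big)\otimes I-\ket\beta\bra\alpha\otimes g-\ket\alpha\bra\beta\otimes g^\dagger.
\]
On each track, a rule either does nothing or exchanges $\pb\tl$ with $\tg\pb$. The condition on spare pebbles concerns only the site of the head, and holds in both $\alpha$ and $\beta$. Hence a rule applied in \emph{either} direction takes valid configurations to valid configurations.

\paragraph{Terms verifying the input and output.}
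We apply $\Pi^{\rm in}$ to the data of a site that holds all pebbles and the head in state $\mathsf{start}$. We apply $\Pi^{\rm out}$ to the data of a site that holds the head in state $\mathsf{halt}$.

\medskip
Let $h$ be the sum of these terms. A one-site term is included on the left site of $h$, and also on the right site if that site is marked last.

\subsection{Ground state and spectral gap properties}

\begin{proof}[Proof of Theorem~\ref{thm:compile}]
Let $\mathcal S$ be the subspace in which the letters spell $\sigma$ and the clock is valid. It is invariant under $H_\sigma$, and therefore so is $\mathcal S^\perp$. All terms are positive semidefinite, and the penalties for wrong letters and invalid clocks give $H_\sigma\ge1$ on $\mathcal S^\perp$.

On $\mathcal S$, conjugate by the unitary $\mathcal W=\sum_u\ket u\bra u\otimes\mathcal U_u^\dagger C_\sigma$. By~\eqref{eq:hol},
\[
\mathcal W^\dagger H_\sigma\mathcal W=\Delta\otimes I+\sum_{p=1}^n\ket{u_p}\bra{u_p}\otimes\Pi_p^{\rm in}+\sum_{u\text{ halted}}\ket u\bra u\otimes C_\sigma^\dagger\Pi^{\rm out}_{\mathrm{head}(u)}C_\sigma,
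\]
where $\Delta$ is the Laplacian of the clock graph. This operator is block diagonal in the data string $z$. The block of $z$ is $\Delta+V_z$, where $V_z$ is diagonal with nonnegative integer entries and vanishes exactly when $z$ is accepted. Lemma~\ref{lem:graph} and~\eqref{eq:count} now give (1), with
\[
\ket{\Omega_z}=\ket\sigma\otimes\frac1{\sqrt K}\sum_u\ket u\otimes\mathcal U_u^\dagger C_\sigma\ket z.
\]

For (2), let $\tau$ be $\ket\sigma$ times the uniform superposition of halted configurations. The squared overlap of the two states in (2) is $n^{m+5}/K=1-O(n^{-4})$. The state $\tau$ is a product over the $m+5$ tracks, each in the state $n^{-1/2}\sum_p\ket{\tg^{p-1}\,\pb\,\tl^{n-p}}$. The maximal intervals of $A$ and of $\bar A$ divide $[n]$ into $1+|\partial A|$ pieces, and the sum over $p$ in any one piece is a product vector across $(A,\bar A)$. So each track contributes at most $\log(1+|\partial A|)$ to the entropy.

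For (3), list the $K=\poly(n)$ valid configurations and their runs, each of which has fewer than $K$ steps. Prepare the uniform superposition over this list. Then apply $C_\sigma$ to $\ket z$, followed by $\mathcal U_u^\dagger$ controlled on $u$.
\end{proof}

\subsection{Removing the site dependence}

The fields in~\eqref{eq:H} can be absorbed into the interaction by rewarding end markers, a device from~\cite{GI09}.

\begin{lemma}\label{lem:ti}
Let $H_\sigma$ have the form~\eqref{eq:H} for a fixed $h\ge0$. Suppose that $\sigma_i=0$ for $\kappa<i<n$, where $1\le\kappa\le n-2$. There is an interaction $h'$ of norm $O(1)$ and local dimension $d(\kappa+2)$, depending only on $h$ and the letters $\sigma_1,\dots,\sigma_\kappa,\sigma_n$, with the following property. The operator $\sum_ih'_{i,i+1}+2I$ is the direct sum of $H_\sigma$, with the added registers in a fixed basis state, and an operator that is at least $1$.
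\end{lemma}
\begin{proof}
Give each site a label in $\{1,\dots,\kappa,*,\#\}$. The intended labelling is $1,\dots,\kappa,*,\dots,*,\#$. The legal adjacent pairs are $(j,j+1)$ for $j<\kappa$, $(\kappa,*)$, $(*,*)$ and $(*,\#)$. Let $h'$ be the sum of $h$, the field that the left label calls for, the last field on the right site if its label is $\#$, and
\[
3\cdot[\text{illegal pair}]-[\text{left label is }1]-[\text{right label is }\#].
\]
The Hamiltonian preserves the labels. A reward earned by a label on an interior site forces an illegal pair next to that site, and each illegal pair accounts for at most two such rewards. So the displayed terms sum to at least
\[
(\text{number of illegal pairs})-[\text{site $1$ has label }1]-[\text{site $n$ has label }\#].
\]
They sum to $-2$ on the intended labelling and to at least $-1$ on any other. The remaining terms are positive semidefinite, and equal $H_\sigma$ on the intended labelling.
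\end{proof}

\section{Putting everything together}\label{sec:together}

\subsection{1D case}

\begin{theorem}\label{thm:main}
Let $\lambda$ be admissible. There are a constant $d$, a fixed operator $h\ge0$ on $\C^d\otimes\C^d$, and two efficiently samplable families $\mathcal H_n^{\rm low},\mathcal H_n^{\rm high}$ of Hamiltonians
\[
H=\sum_{i=1}^{n-1}h_{i,i+1}+\sum_{i=1}^nv_i.
\]
Here the $v_i$ are one-site projectors, and they equal one fixed projector for $\kappa<i<n$, where $\kappa=O(\lambda^4\log^4n)$. The families have the following properties.
\begin{enumerate}
\item Under $\mathrm{LWE}(\lambda)$, they are indistinguishable.
\item Every $H$ in either family is frustration free and has gap $1/\poly(n)$. Its ground state $\Omega$ is unique, and can be prepared from the description of $H$ in quantum polynomial time with negligible error.
\item For every $A\subseteq[n]$, we have $S_A(\Omega)=O(\lambda\log^3n)$ for all $H\in\mathcal H_n^{\rm low}$, and $S_A(\Omega)\ge\vol(A)/6$ for all $H\in\mathcal H_n^{\rm high}$.
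\end{enumerate}
In particular, $\kappa$ and the entropy in the low case are $\polylog n$ under subexponential LWE. Under standard LWE they can be made $O(n^\delta)$ for any $\delta>0$.
\end{theorem}
\begin{proof}
Apply Theorem~\ref{thm:compile} to the generator of Lemma~\ref{lem:circuit}, with $\Pi^{\rm in}=I-\ket{0^s}\bra{0^s}$ and $\Pi^{\rm out}=0$. To sample from the low or the high family, draw $k$ from $\mathcal K^0$ or $\mathcal K^1$ respectively, pad it with zeros to a marked word $\sigma$, and output $H_\sigma$. The map $k\mapsto H_\sigma$ is efficient, so (1) follows from Theorem~\ref{thm:matrix}(3).

The all-zero string is the only accepted string, and $\sigma$ can be read off the fields. So (2) follows from Theorem~\ref{thm:compile}. By part (2) of that theorem and Lemma~\ref{lem:cont},
\[
S_A(\Omega)=S_A(\Phi_k)+S_A(\tau)\pm o(1),\qquad0\le S_A(\tau)\le O(\log n),
\]
uniformly in $A$. Now (3) follows from Proposition~\ref{prop:states}, because $\vol(A)/5-o(1)\ge\vol(A)/6$ when $\vol(A)\ge1$, and the case $\vol(A)=0$ is trivial.
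\end{proof}

\subsection{Higher dimensions and other variants}

\begin{corollary}\label{cor:variants}
The indistinguishability, unique ground state, gap and efficient preparation in Theorem~\ref{thm:main} also hold in each of the following settings.
\begin{enumerate}
\item Nearest-neighbor Hamiltonians on an $n$-site rectangular grid of any dimension, with the same entropy bounds for all sets of sites.
\item Translation-invariant chains of local dimension $O(\lambda^4\log^4n)$, with the same entropy bounds for all sets of sites.
\item Chains of qubits with constant interaction range, with entropy $O(\lambda\log^3n)$ vs.\ $\Omega(\vol(A))-O(1)$ for all intervals $A$.
\end{enumerate}
\end{corollary}
\begin{proof}
For (1), lay the chain along a Hamiltonian path of the grid. For (2), apply Lemma~\ref{lem:ti}. For (3), encode each qudit in a block of $\lceil\log d\rceil$ qubits and give energy $1$ to the unused basis states. An interval of qubits differs from a union of blocks in $O(1)$ qubits.
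\end{proof}

\subsection{Translation-invariant case}

We first explain why constant local dimension calls for a different kind of hardness statement.

\begin{proposition}\label{prop:barrier}
Fix $d$ and $c$. There are non-uniform classical circuits of size $\poly(n)$ with the following property. Given $h$ on $\C^d\otimes\C^d$ with $\|h\|\le1$, such that $H=\sum_ih_{i,i+1}$ has a unique ground state and gap at least $n^{-c}$, they output its half-chain entropy to within $1$.
\end{proposition}
\begin{proof}
Suppose that $h$ and $h'$ satisfy the promise and that their entries agree to $\lceil(c+4)\log n\rceil$ binary places. Then $\epsilon:=\|H-H'\|=O(n^{-c-3})$. The ground state $\Omega'$ of $H'$ has energy under $H$ at most $2\epsilon$ above that of the ground state $\Omega$. Hence $1-|\langle\Omega|\Omega'\rangle|^2\le2\epsilon n^c=O(n^{-3})$, and by Lemma~\ref{lem:cont} the entropies differ by $o(1)$. There are only $\poly(n)$ truncated interactions, so a table of answers can be built into the circuit.
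\end{proof}

\begin{theorem}\label{thm:ti}
Let a nondeterministic exponential-time machine decide the language $\mathcal L$. There are a constant $d$, a fixed Hermitian $h$ on $\C^d\otimes\C^d$, and a polynomial-time map from strings $x$ to integers $n$ written in binary, such that $H=\sum_{i=1}^{n-1}h_{i,i+1}$ has gap $1/\poly(n)$ and:
\begin{enumerate}
\item If $x\notin\mathcal L$, the ground state is unique and $S_A=O(\log(1+|\partial A|))$ for all $A$. In particular, intervals have entropy $O(1)$.
\item If $x\in\mathcal L$, every ground state has $S_A\ge\vol(A)/3$ for all $A$. The dimension of the ground space is the number of accepting paths, so the ground state is unique if the machine is unambiguous.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $T=2^{\poly(|x|)}$ bound the running time. The accepting paths correspond bijectively to the strings $y\in\{0,1\}^T$ accepted by a deterministic $\poly(T)$-time verifier, which requires unused choice bits to be zero. Let $n$ have binary expansion $1x10\cdots0$. We use polynomially many trailing zeros, enough that $n$ is large and that the reversible verifier of Fact~\ref{fact:rev} fits on $n$ qubits. A logspace machine can recover $x$ from the length of its input. Let $\sigma$ be the marked word of $n$ zeros.

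\emph{The entangled sector.} Give each site a witness qubit $y_i$, a flag qubit, a work qubit and $16$ further qubits. Our generator lists two circuits on disjoint sets of qubits. The first is classical and reversible. It flips the flag on site $1$ if the verifier rejects $y_1\cdots y_T$, and it flips the flag on each site $i>T$ that has $y_i=1$. The second prepares a Bell pair on each edge of $G_n$. On input lengths not of the above form, the generator lists the empty circuit.

Let $\Pi^{\rm in}$ project onto the basis states in which some qubit other than the witness qubit is $1$. Let $\Pi^{\rm out}$ project onto flag value $1$. Then $C_\sigma^\dagger\Pi_i^{\rm out}C_\sigma$ is diagonal, and the accepted strings correspond bijectively to the accepting paths. Theorem~\ref{thm:compile} gives a Hamiltonian $H^{\rm vol}$ whose nonzero eigenvalues are at least $n^{-c}$, for an integer $c\ge2$. Every unit vector in its kernel is $O(n^{-2})$-close to a state that has the Bell pairs as a tensor factor. So it has $S_A\ge e(A)-o(1)\ge\vol(A)/3$ whenever $\vol(A)\ge1$.

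\emph{The area-law sector.} Let $\mu=c+4$. Take sites with a letter register and $\mu$ pebble tracks. Let $H^{\rm area}$ consist of the fields in~\eqref{eq:H}, the penalties that force each track to encode a position, the hopping term
\[
\big(\ket{\pb\tl}-\ket{\tg\pb}\big)\big(\bra{\pb\tl}-\bra{\tg\pb}\big)
\]
on each track, and energy $1$ if all $\mu$ pebbles are on the site marked first. On the invariant subspace with correct letters and tracks it equals $\Delta+V$, where $\Delta$ is the Laplacian of the grid $[n]^\mu$ and $V$ projects onto one vertex. On the complement it is at least $1$.

By Lemma~\ref{lem:graph}, and by using the uniform vector as a trial state, its ground energy $\epsilon_n$ satisfies
\[
n^{-2\mu}\le\epsilon_n\le n^{-\mu}.
\]
The operator $\Delta$ is a sum of $\mu$ commuting path Laplacians, so its nonzero eigenvalues are at least $n^{-2}$. Since $V\ge0$, the second eigenvalue of $H^{\rm area}$, counted with multiplicity, is also at least $n^{-2}$. The ground state $f$ is therefore unique. Since $\langle f,\Delta f\rangle\le\epsilon_n$, it has weight at most $n^2\epsilon_n\le n^{-4}$ orthogonal to the uniform vector. The bound for one track in the proof of Theorem~\ref{thm:compile}, together with Lemma~\ref{lem:cont}, gives $S_A(f)\le\mu\log(1+|\partial A|)+o(1)$.

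\emph{Combining the sectors.} Let each site consist of a letter register and the direct sum of the remaining registers of the two sectors. On two adjacent sites in the same sector, use the interaction of that sector. Give energy $1$ to adjacent sites in different sectors. The result has the form~\eqref{eq:H}, and it is the direct sum of $H^{\rm vol}$, $H^{\rm area}$ and an operator that is at least $1$. Lemma~\ref{lem:ti} with $\kappa=1$ makes it translation invariant, with an interaction that does not depend on $x$. We ignore the resulting energy shift by $-2$.

If $x\in\mathcal L$, the ground space is the kernel of $H^{\rm vol}$, and the next eigenvalue is at least $n^{-2\mu}$. If $x\notin\mathcal L$, then $H^{\rm vol}\ge n^{-c}$. The ground state is then $f$, and the gap is at least $n^{-c}-n^{-\mu}$. This proves both claims.
\end{proof}

\end{document}
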